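# Optimal Orthogonal Drawings with Few Crossings in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an *orthogonal drawing* of a graph, vertices are points and edges are chains of horizontal and vertical segments. Its quality is measured by its crossings, its bends, and its *curve complexity*, the largest number of bends on one edge. Didimo, Liotta, Ortali, and Patrignani minimize bends and curve complexity in linear time over the crossing-free drawings of a planar graph of maximum degree three. We remove the planarity hypothesis. Given any $n$-vertex graph of maximum degree three and an integer $c$, we minimize the number of bends, and then the curve complexity, over all orthogonal drawings with at most $c$ crossings. The algorithm chooses the crossings, the embedding, and the shape together, and it runs in linear time for every fixed $c$. More generally, if $k$ vertices have degree four, it takes $2^{O(t\log t)}n$ time with $t=c+k+2$. We also show that one bend per edge no longer suffices: the worst-case curve complexity of a bend-minimum drawing grows linearly with $c$.

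## 1. Introduction

Orthogonal drawings are usually computed in stages [7]. One first fixes a drawing with few crossings and replaces the crossings by vertices. One then minimizes the bends of the resulting plane graph with the flow algorithm of Tamassia [22]. The first stage ignores bends, so this procedure need not give the fewest bends for the number of crossings that it uses.

Optimizing over the choices of the first stage has been studied extensively when no crossing is allowed. Call a graph of maximum degree at most $d$ a *$d$-graph*. For planar 4-graphs the problem is NP-hard [12]. For planar 3-graphs it was solved in polynomial time by Di Battista, Liotta, and Vargiu [8], faster by Chang and Yen [4], and finally in linear time by Didimo, Liotta, Ortali, and Patrignani [11]. The last authors also proved that every connected planar 3-graph other than $K_4$ has a bend-minimum planar drawing with at most one bend per edge.

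For biconnected planar graphs with $k$ vertices of degree four, Didimo and Liotta [10] gave an $O(6^kn^4\log n)$-time algorithm; see also [2]. Ortali [19] tests in $2^{O(k)}n$ time whether a series-parallel graph has a planar drawing without bends. Planar graphs of bounded treewidth are treated in [9].

Crossings have been studied separately. Deciding whether $c$ crossings suffice is NP-hard for cubic graphs [14] and fixed-parameter tractable in $c$ [13]. Lokshtanov et al. [17] solve it in $2^{O(c\log c)}n$ time. The framework of Colin de Verdière and Hliněný [5] covers many variants. It requires the allowed drawings to be closed under adding uncrossed edges, which fails for a bound on bends.

Crossings can save bends even in a planar 3-graph. Draw a rectangle with a horizontal chord through a middle vertex. Put a smaller copy in its lower half, and join the two middle vertices by a vertical edge. This drawing has one crossing and no bend. In a planar drawing of the same graph, one copy has its middle vertex on its own outer cycle. Only three vertices of that cycle can be convex corners, so a bend is needed.

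**Contribution.** We extend the algorithmic result of [11] to drawings with crossings, of graphs that need not be planar.

**Theorem 1.1.** *Let $G$ be an $n$-vertex 4-graph with $k$ vertices of degree four, let $c\ge0$, and put $t=c+k+2$. In $2^{O(t\log t)}n$ time one can either report that $G$ has no drawing with at most $c$ crossings, or compute an orthogonal drawing with at most $c$ crossings that has the minimum number of bends and, subject to that, the minimum curve complexity.*

*In the same time one can instead minimize $\sum_e w_e(b(e))$, where $b(e)$ is the number of bends of edge $e$ and each $w_e:\mathbb N\to\mathbb R_{\ge0}\cup\{\infty\}$ is a nondecreasing function that can be evaluated in constant time.*

For $c=k=0$ the time is $O(n)$ and the output is an optimal drawing in the sense of [11]. We know of no earlier fixed-parameter algorithm for bend minimization over all drawings with at most $c$ crossings. For 3-graphs our running time equals that of [17] for finding any such drawing. Unless P = NP, the dependence cannot be polynomial in $c$ [14] or in $k$ [12]. Vertices of degree four are included because they behave like crossings; we do not try to optimize the dependence on $k$.

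It is natural to hope that the one-bend guarantee of [11] extends too. We disprove this and determine the right order of growth.

**Theorem 1.2.** *Consider the drawings that have the minimum number of bends among the orthogonal drawings with at most $c$ crossings.*

*(a) For a 4-graph with $k$ vertices of degree four, each such drawing has at most $20(c+k)+4$ bends per edge.*

*(b) For every even $c\ge2$ there is a connected 3-graph of crossing number $c$ for which each such drawing has an edge with at least $c/2-16$ bends.*

The proof of Theorem 1.1 has three ingredients.

1. A criterion, in terms of cycles, for a distribution of bends to be realizable. It extends the characterization of Rahman, Nishizeki, and Naznin [20]. It also bounds how much a drawing must wind, in the spirit of the spirality bound of [11].
2. A way to find many cycles whose edges never need a bend, wherever the crossings are. It adapts Baker's shifting technique [1].
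3. A reordering of these cycles that reduces the width to $O(t)$, followed by dynamic programming. The tables resemble the sketches of [9], but their size does not depend on $n$.

Section 2 fixes the terminology. Section 3 states the ingredients and derives Theorem 1.1, and Sections 4–6 prove them. Section 7 proves Theorem 1.2, and Section 8 lists open problems.

## 2. Preliminaries

The input graph $G$ is simple. Auxiliary graphs may have parallel edges. We assume that $G$ is connected and has an edge. Otherwise we solve every component for every budget $c'\le c$, draw the components apart, and distribute the budget by a knapsack computation in $O(c^2+1)$ time per component.

**Drawings and Layouts.** Edges are drawn as simple curves that contain no vertex in their interior. Two edges meet only at common ends or at proper crossings, and no three edges cross at one point. Adjacent edges may cross, and two edges may cross more than once. In an orthogonal drawing, a crossing is interior to a horizontal and a vertical segment.

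Replacing every crossing by a vertex gives a plane graph, the *planarization*. A *dart* is an edge with a direction. A *layout* of $G$ is the planarization of a drawing with at most $c$ crossings, together with a *root dart* that has the external face on its left.

**Orthogonal Representations.** Let $P$ be a connected plane 4-graph. We traverse each face so that it lies on the left. A *stretch* is a sequence of consecutive darts and corners of a facial walk, each used at most once.

A *representation* of $P$ gives each corner an integer angle $\alpha\ge1$, in units of $90^\circ$. It also gives each dart an integer $\beta$, its net number of left bends, with opposite values on opposite darts. The *rotation* of a stretch is the sum of $\beta$ over its darts and of $2-\alpha$ over its corners. We require:

- **H1.** The angles at every vertex sum to $4$.
- **H2.** Every internal face has rotation $4$, and the external face has rotation $-4$.

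Every orthogonal drawing of $P$ defines a representation. Conversely, a representation can be drawn with $|\beta|$ bends on each edge, in time linear in the number of vertices and bends [22]. All angles at a vertex of degree four are right angles. Hence an orthogonal drawing of a layout is an orthogonal drawing of $G$.

**Known Algorithms.** We use the following results.

- **A1** [17]. In $2^{O(t\log t)}n$ time one finds a drawing with at most $c$ crossings or concludes that none exists.
- **A2** [20]. If a plane 3-graph has an orthogonal drawing without bends, one can be found in linear time.
- **A3** [16]. For an $N$-vertex graph of treewidth at most $w$, a tree decomposition of width at most $2w+1$ can be computed in $2^{O(w)}N$ time.
- **A4** [18; 6, 15]. The 3-edge-connected components of a multigraph can be computed in linear time. So can the tree obtained by splitting a plane triangulation along its separating triangles.

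**The Scaffold.** Take the drawing given by A1. In its planarization, split every vertex of degree four into two adjacent vertices of degree three, preserving planarity. The result is a connected planar 3-graph $S$, the *scaffold*. Its at most $2(c+k)$ new vertices are *special*.

We identify each degree-4 vertex of $G$ with one of its copies, so $V(G)\subseteq V(S)$. Each edge $g$ of $G$ corresponds to a path $S(g)$ in $S$ whose inner vertices are special. An edge of $S$ with no special end is an edge of $G$, and we call it *ordinary*. The other edges of $G$ are *exceptional*; there are at most $2c+4k$ of them. If $g$ is exceptional, every vertex of $S(g)$ is special or adjacent to a special vertex.

The scaffold only organizes the computation. The optimal drawing may have entirely different crossings.

**Cluster Trees.** A *leg* of a vertex set is an edge with exactly one end in it. A *cluster tree* of $S$ is a rooted tree of vertex sets, called *clusters*, with the following properties.

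- The root is $V(S)$, the leaves are the singletons, and the children of a cluster partition it.
- Every cluster induces a connected subgraph and has at most three legs.
- Every non-leaf cluster has two children or is *large*.

Here $X$ is large if its *torso* $T_X$ is a simple 3-connected cubic planar graph in which every cut of at most three edges has a single vertex on one side. The torso is obtained by shrinking each child of $X$ to a vertex and $V(S)\setminus X$ to a vertex $\rho$. We identify the children with the corresponding vertices of $T_X$.

**Lemma 2.1.** *A cluster tree of $S$ and the torsos of its large clusters can be computed in linear time.*

*Proof.* Call the 3-edge-connected components *classes*. We use two standard facts. First, shrinking the classes gives a cactus, a connected multigraph in which each edge lies on at most one cycle. Second, let $K$ be a class with at least two vertices. For each cactus cycle through $K$, add to $S[K]$ an edge between the vertices where that cycle attaches. The resulting graph $R_K$ is a 3-edge-connected minor of $S$. Here it is therefore planar and cubic.

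Root the cactus. Let $X_K$ be the union of a class $K$ and the classes that it separates from the root. This set has at most two legs. We build the tree below each $X_K$ bottom-up, starting with the singletons of $K$.

For each bridge from $u\in K$ down to a class $K'$, merge $X_{K'}$ into the current cluster of $u$. For each cycle $K,K_1,\dots,K_j$ hanging below $K$ and starting at $u\in K$, merge $X_{K_1},\dots,X_{K_j}$ into the current cluster of $u$, one at a time. Every merge adds an adjacent connected set with at most two legs, so the number of legs does not increase.

If $|K|=1$ we are done, and if $|K|=2$ we merge the two current clusters. Otherwise $R_K$ is simple and 3-connected. Its vertices correspond to the current clusters. Its edges correspond to the edges between them, except for the edge $e$ that represents the cycle leading towards the root, if there is one. Let $v$ be an end of $e$, or any vertex if $e$ does not exist.

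The 3-edge cuts of $R_K$ correspond to the triangles of its dual triangulation. Their sides that avoid $v$ form a laminar family of connected sets, which includes $K\setminus\{v\}$ and all its singletons. Use these sets as clusters. Each torso is dual to a triangulation without separating triangles, so the new clusters are large. Finally merge the clusters of $K\setminus\{v\}$ and of $v$. The time bound follows from A4. ∎

## 3. Key Ingredients and Proof of Theorem 1.1

**First ingredient: Feasible allowances.** Let $P$ be a connected plane 4-graph. An *allowance* is a function $x:E(P)\to\mathbb N$. It is *feasible* if some representation satisfies $|\beta|\le x$ on every edge.

Let $C$ be a directed cycle, and let $x(C)$ be the total allowance of its edges. For $v\in C$, let $l_C(v)$ and $r_C(v)$ count the edge-ends at $v$ strictly to the left and strictly to the right of $C$. Put
$$\operatorname{cap}(C)=\sum_{v\in C}\bigl(1-l_C(v)\bigr),\qquad r(C)=\sum_{v\in C}r_C(v).$$
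Let $\sigma(C)=4$ if the external face lies to the right of $C$, and $\sigma(C)=-4$ otherwise.

**Theorem 3.1.** *Let $P$ have $q$ vertices of degree four.*

*(a) An allowance $x$ is feasible if and only if $\operatorname{cap}(C)+x(C)\ge\sigma(C)$ for every directed cycle $C$.*

*(b) If $x$ is feasible, there is a representation with $|\beta|\le x$ in which every stretch has rotation at most $4q+28$ in absolute value.*

*(c) If $x$ is feasible, a representation with $|\beta|\le x$ can be computed in $O((q+1)|V(P)|)$ time.*

Let $q(C)$ count the vertices of degree four on $C$. Since $1-l_C(v)=r_C(v)+3-\deg v$, we have
$$\operatorname{cap}(C)\ \ge\ r(C)-q(C)\ \ge\ -q. \tag{1}$$
Thus an edge with allowance $q+4$ satisfies the condition in (a) for every cycle through it.

Call $C$ *critical* if $\operatorname{cap}(C)<\sigma(C)$. Only critical cycles constrain $x$. By (1), a critical cycle has $r(C)\le q(C)+3$. If moreover $q(C)=0$, then the external face lies to its right.

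**Second ingredient: Safe rings.** Let $X$ be a large cluster. Fix a plane embedding of $T=T_X$ and a face $f_0$ incident to $\rho$. The *depth* of a face is its distance from $f_0$ in the dual graph. The *level* $\ell(u)$ of a vertex of $T$ is the least depth of its three faces. Each vertex of $S$ inherits the level of the torso vertex that contains it. Levels of vertices on a common face of $T$ differ by at most one, and so do levels of adjacent vertices of $S$.

The edges of $T$ that separate depth $j$ from depth $j+1$ form disjoint cycles, the *rings of level $j$*. Their vertices have level $j$, so all rings of $T$ are pairwise disjoint. The *inside* of a ring is the side that does not contain $f_0$. A shortest dual path from $f_0$ shows that a face lies inside exactly one ring of level $j$ if its depth exceeds $j$, and inside none otherwise.

Fix one end of every edge of $G$ as its *home*. A layout places *tokens* on the edges of $G$. Each crossing places one token on each of its two edges, and the root dart places one on the edge that contains it. The *marks* of $X$ are the following integers, counted with multiplicity:

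- the level $0$ of $\rho$;
- the level of each special vertex;
- for each token, the level of the home of its edge.

There are at most $M=4c+2k+2$ marks. Put $p=64M+1$. For a residue $s$ modulo $p$, let $\delta_s(a)$ be the distance from $a$ to the nearest integer congruent to $s$. The residue $s$ is *safe* if, for every integer $D\ge0$, at most $D/16$ marks $a$ have $\delta_s(a)\le D$.

A cluster is *clean* if it neither contains nor is adjacent to a special vertex, and no edge with an end in it carries a token. All edges with an end in a clean cluster are ordinary and uncrossed.

A *bead* of a connected plane graph is a connected vertex set with exactly three legs, all lying in one face of the subgraph that it induces. On the sphere, a bead can be enclosed in a disc that meets the rest of the graph only in initial parts of the legs. The legs therefore have a cyclic order. If a directed cycle enters and leaves by two given legs, the two possible orders put the third leg on opposite sides of it.

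Suppose a clean child of $X$ is a bead of the layout. Its *sign* is $+$ if the cyclic order of its legs is the same as in $T$, and $-$ otherwise. A ring is *regular* if it avoids $\rho$ and its vertices are clean beads of the same sign.

**Theorem 3.2.** *Let $P$ be a layout of $G$ and let $X$ be a large cluster.*

*(a) Some residue is safe.*

*(b) Let $s$ be safe, and let $Z$ be a ring whose level is congruent to $s$. Then $Z$ is regular, and no critical cycle of $P$ contains an edge of $Z$.*

**Third ingredient: The table algorithm.** The *cost* of a layout with an allowance $x$ is $\sum_{g\in E(G)}w_g(x(g))$, where $x(g)$ is the total allowance of the segments of $g$.

**Theorem 3.3.** *Given the scaffold and its cluster tree, a layout and a feasible allowance of minimum cost can be computed in $2^{O(t\log t)}n$ time.*

**Proof of Theorem 1.1.** Run A1, and stop if it finds no drawing. Build the scaffold and its cluster tree, and apply Theorem 3.3. Turn the allowance into a representation by Theorem 3.1(c), and draw it.

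Since the functions $w_g$ are nondecreasing, this drawing costs at most as much as the allowance. Conversely, every orthogonal drawing with at most $c$ crossings gives a layout and a feasible allowance of equal cost. Hence the output is optimal.

For the first statement, let $w_g(b)=b$ for $b\le h$ and $w_g(b)=\infty$ for $b>h$. Run the algorithm for $h=0,\dots,20(c+k)+4$, and keep the least $h$ that attains the minimum cost. This range suffices by Theorem 1.2(a). ∎

## 4. First Ingredient: Feasible Allowances (Theorem 3.1)

We prove the criterion in a more general form. Let $Q$ be a connected plane graph in which each vertex is *free* or *rigid*. A free vertex has degree at most three, and its angles must be positive. A rigid vertex has any degree and has prescribed nonnegative integer angles with sum $4$. A *labeling* is a choice of integers $\alpha$ and $\beta$ that respects these rules, H1, and H2.

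For $v$ on a directed cycle $C$, let $a_C(v)=1+l_C(v)$ if $v$ is free. If $v$ is rigid, let $a_C(v)$ be the total prescribed angle to the left of $C$. Put $\operatorname{cap}(C)=\sum_{v\in C}(2-a_C(v))$.

**Lemma 4.1.** *A labeling with $|\beta|\le x$ exists if and only if $\operatorname{cap}(C)+x(C)\ge\sigma(C)$ for every directed cycle $C$.*

*Proof.* Given a labeling, let $\operatorname{rot}(C)$ be the sum of $\beta$ along $C$ plus, for each vertex of $C$, two minus the total angle on the left. Suppose that $V'$ vertices, $E'$ edges, and $F'$ faces lie strictly to the left of $C$. The rotations of these faces sum to $\operatorname{rot}(C)+4E'-4V'$. By H2 this sum is $4F'$, or $4F'-8$ if the external face is among them. Since $V'-E'+F'=1$, we get
$$\operatorname{rot}(C)=\sigma(C). \tag{2}$$
The angle on the left at $v$ is at least $a_C(v)$, so the condition is necessary.

For sufficiency, choose admissible angles arbitrarily. By Euler's formula the face rotations have the total required by H2. We can therefore satisfy H2 by choosing $\beta$ on a spanning tree of the dual. This gives a labeling $H_0$, which may violate $|\beta|\le x$.

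Consider the following form of Tamassia's network [22]. Its nodes are the faces and the free vertices. Each corner at a free vertex gives an arc from the vertex to the face, carrying $2-\alpha\in(-\infty,1]$. Each edge $e$, directed arbitrarily, gives an arc from its right face to its left face, carrying $\beta\in[-x(e),x(e)]$. Conditions H1 and H2 prescribe the net inflow at every node, and $H_0$ has these inflows.

By Hoffman's circulation theorem [21], an integral flow within the bounds exists if no node set $U$ has a prescribed net inflow larger than the bounds on the arcs across its boundary permit. This is trivial if $U$ contains a vertex but not all its faces, so assume otherwise.

The darts with left face in $U$ and right face outside $U$ decompose into edge-disjoint directed cycles $C_1,\dots,C_j$. A free vertex lies on at most one of them. If it lies on $C_i$, its corners in faces of $U$ are exactly those to the left of $C_i$. The labeling $H_0$ respects the bounds on all corner arcs. Hence the permitted inflow of $U$ exceeds its inflow under $H_0$ by at least
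$$\sum_i\bigl(\operatorname{cap}(C_i)+x(C_i)-\operatorname{rot}_{H_0}(C_i)\bigr).$$
This is nonnegative by (2) and the hypothesis. ∎

**Proof of Theorem 3.1.** (a) Make each vertex of degree four rigid, with all angles $1$, and apply Lemma 4.1.

(b) Replace $x$ by $\min\{x,q+4\}$, which is feasible by (1). Replace each edge $uv$ by a path $u,a,b,v$, with allowance $x(uv)$ on $bv$ and zero on the other two edges. Put a *hub* in each face. Join $a$ by a *spoke* to the hub on the left of $uv$, and join $b$ to the hub on the right. Every face is thereby divided into *sectors*. Declare one sector of the external face to be external.

Spokes have allowance $q+4$. The feet $a$ and $b$ are rigid, with angles $1,1$ on the side of the spoke and $2$ on the other side. Each hub is rigid, with one angle $4$ and all others $0$.

A cycle without hubs satisfies the condition of Lemma 4.1, as it does in $P$. Consider a cycle through $j\ge1$ hubs. It uses $2j$ spokes. Each hub contributes at least $-2$ to its capacity, and the foot of each of these spokes at least $-1$. Therefore
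$$\operatorname{cap}(C)+x(C)\ge 2j(q+4)-4j-q\ge4,$$
and a labeling within the allowances exists.

Direct the spokes towards the hubs. Consider the sector between consecutive spokes $y$ and $y'$, with angle $\alpha$ at the hub. By H2, the rotation along the original face from the foot of $y$ to the foot of $y'$ is
$$\beta(y)-\beta(y')+\alpha,$$
minus $8$ if the sector is external. Summing over all sectors of a face shows that deleting the hubs and smoothing the feet gives a representation of $P$.

Summing over consecutive sectors bounds the absolute rotation between two feet by $2(q+4)+8$. Before its first foot and after its last, a stretch contains at most one corner and part of one dart. Each of these two portions contributes at most $q+6$ in absolute value, which gives the bound $4q+28$. A stretch without a foot is at most a single corner.

(c) Again assume $x\le q+4$. Split each vertex of degree four into two adjacent vertices of degree three, preserving the faces. Give allowance $4$ to all edges at the new vertices. By (a) this allowance is feasible for the resulting 3-graph. Subdivide each edge as many times as its allowance, and apply A2.

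Copy to $P$ the angles at vertices of degree at most three and the bends of edges that avoid vertices of degree four. Put $\beta=0$ on the other edges. In the network of Lemma 4.1 this flow respects all bounds, and it violates the prescribed inflows by $O(q)$ in total. Since a feasible flow exists, $O(q)$ augmenting paths repair it. Each is found in linear time. ∎

## 5. Second Ingredient: Safe Rings (Theorem 3.2)

Fix the layout $P$, the cluster $X$, and its torso $T$. An integer is *quiet* if no mark is within distance $3$ of it.

Clusters are connected. Hence a connected subgraph of $T$ on clean vertices *lifts* to a connected subgraph of $P$, and a cycle lifts to a cycle. Lifts contain no crossing, and disjoint subgraphs have disjoint lifts.

**Lemma 5.1.** *A vertex of $T$ with a quiet level is a clean bead. Two adjacent vertices with quiet levels have the same sign.*

*Proof.* Let $\ell(u)$ be quiet. Every vertex of $T$ with level within $2$ of $\ell(u)$ is different from $\rho$ and is clean. This covers the vertices of the faces at $u$ and of the faces adjacent to them.

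Deleting $u$ from the boundaries of its three faces leaves a connected subgraph that contains all neighbors of $u$. Its lift lies in one face of the subgraph induced by the cluster $u$. So $u$ is a bead.

Let $v$ be a neighbor with a quiet level. Let $F$ be a facial cycle through $uv$, and let $\hat F$ be a lift of it. Since $T$ is cubic and 3-connected, each face adjacent to $F$ meets it in exactly one edge. Deleting $V(F)$ from the boundaries of these faces leaves a connected subgraph that contains the far end of every edge leaving $F$. Its lift lies on one side of $\hat F$. Thus the third legs of $u$ and $v$ lie on the same side of $\hat F$, as they do for $F$ in $T$. Their signs agree. ∎

**Lemma 5.2.** *Let $j$ be quiet. Let $g$ and $h$ be edges of $G$ such that an end of $g$ has level at most $j-2$ and an end of $h$ has level at least $j+2$. Then some cycle of $P$, all of whose vertices are vertices of $G$ of level $j$, has $g$ and $h$ strictly on different sides.*

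*Proof.* Neither $S(g)$ nor $S(h)$ contains a vertex of level $j$. For an ordinary edge this holds because the levels of its ends differ by at most one. For an exceptional edge it holds because every level along its path is within one of a mark. Hence some ring $Z$ of level $j$ has the image of $S(h)$ strictly inside and the image of $S(g)$ strictly outside.

By Lemma 5.1, $Z$ is regular. Let $\hat Z$ be a lift, and let $W$ be the union of the beads of $Z$. The third legs that point inside $Z$ in $T$ all lie on one side of $\hat Z$. Those that point outside lie on the other side.

Take a shortest path in $G$ from an end of $h$ to $W$. Since $W$ has no special vertex, the corresponding walk in $T$ avoids $Z$ until its last step. So the path ends with a leg that points inside. In the drawing, neither $h$ nor this path meets $\hat Z$ before that last vertex, because $\hat Z$ is uncrossed. Thus $h$ lies on the side of the inside legs. In the same way, $g$ lies on the side of the outside legs. ∎

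**Proof of Theorem 3.2.** (a) We use the covering argument of the Hardy–Littlewood maximal inequality. Place the marks on the cycle $\mathbb Z_p$. If $s$ is unsafe, some arc $[s-D,s+D]$ contains $m>D/16$ marks. This arc has $2D+1<32m$ elements.

Suppose that all residues are unsafe. A minimal family of such arcs covering $\mathbb Z_p$ covers no element more than twice. Hence $p\le64M$, a contradiction.

(b) Let $i$ be the level of $Z$. For every $D$, at most $D/16$ marks are within distance $D$ of $i$. In particular, every integer within $12$ of $i$ is quiet. So $Z$ is regular by Lemma 5.1.

Suppose that a critical cycle $C$ contains an edge of $Z$. Consider the edges of $G$ that have a segment on $C$. Among their ends, let $v$ maximize $D=|\ell(v)-i|$. Let $m$ be the number of marks within distance $D+1$ of $i$.

We first show that $m=0$ and $D\le6$. A vertex of degree four on $C$ is either a special end of one of these edges, or a crossing with a token on one of them. Hence $q(C)\le m$.

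At least $D-3$ integers lie between $i$ and $\ell(v)$ at distance at least $2$ from both. At most $7m$ of them are not quiet. For each quiet one, Lemma 5.2 gives a cycle $\hat Z_j$ with points of $C$ strictly on both sides.

Such a cycle has a point strictly to the right of $C$. Otherwise the open region to the right of $C$ would lie on one side of $\hat Z_j$, which is impossible because its closure contains $C$. Since $\hat Z_j$ also meets $C$, it contains an edge that leaves $C$ to the right. The cycles $\hat Z_j$ are pairwise disjoint, so
$$D-3-7m\ \le\ r(C)\ \le\ q(C)+3\ \le\ m+3 .$$
Thus $16m\le D+1\le8m+7$, which gives $m=0$ and $D\le6$. It follows that $q(C)=0$, that $r(C)\le3$, and that the external face lies to the right of $C$.

By Lemma 5.1, $C$ passes only through clean beads. It visits each at most once, since a bead has three legs. So $C$ projects to a directed cycle $C'$ of $T$ whose vertices all have the same sign. Mirroring $T$ if necessary, assume that this sign is $+$. Then a third leg lies to the right of $C'$ exactly when it lies to the right of $C$. In that case the bead, being connected, contains a vertex at which an edge leaves $C$ to the right. Hence at most three edge-ends leave $C'$ to the right.

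Let $A$ be the set of vertices of $T$ strictly to the right of $C'$. It has at most three legs, and its complement has at least three vertices. As $X$ is large, $A$ is empty or is a single vertex whose three neighbors lie on $C'$. Such a vertex is clean.

Let $W$ be the union of the clusters of $C'$ and $A$. Every leg of $W$ is a third leg to the left of $C'$, so it lies to the left of $C$. Since $P$ is connected, every edge on $C$ or to its right has both ends in $W$. The root dart is on such an edge, because it borders the external face. This contradicts the cleanness of the clusters in $W$. ∎

## 6. Third Ingredient: The Table Algorithm (Theorem 3.3)

### 6.1. Unshuffling a ring

A *necklace* in a connected plane graph is a cyclic sequence of at least three disjoint beads, each joined to the next by an edge called a *link*. Each bead has an *entry*, an *exit*, and a third leg, which lies to the left or to the right.

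An *exchange* swaps two consecutive beads whose third legs lie on opposite sides. It reconnects the links so that each exit leads to the entry of the new successor. The cyclic order of the edge-ends at each vertex is unchanged.

**Lemma 6.1.** *Let $Q'$ be obtained from a connected plane graph $Q$ by exchanges on a necklace.*

*(a) The rotation system of $Q'$ is planar.*

*(b) Suppose that the external face is specified by a root dart that is neither on a link nor inside a bead of the necklace. Then every directed cycle without links has the same values of $\operatorname{cap}$ and $\sigma$ in $Q$ and in $Q'$.*

*(c) A bead that contains the whole necklace remains a bead, with the same cyclic order of legs.*

*Proof.* Work on the sphere. Shrink the discs of the beads so that they are threaded on the simple closed curve formed by the links. Take a thin annulus around this curve that contains only the beads, the links, and initial parts of the third legs. Two consecutive beads with third legs on opposite sides can change places within the annulus, each dragging its third leg along its own side. This proves (a).

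The drawing is unchanged outside the annulus and inside each disc. Put the point at infinity next to the root dart and outside the annulus. A cycle without links cannot use a third leg, so it lies in one disc or avoids the annulus. In both cases the point at infinity stays on the same side of it. The value of $\operatorname{cap}$ depends only on the cyclic orders at the vertices. This proves (b).

For (c), join the three legs of a connected set $Y$ to a new vertex and discard the rest of the graph. The set $Y$ is a bead with a given cyclic order exactly when this map is planar with the opposite order at the new vertex. Apply (a) to this map. ∎

Let $s$ be a residue for a large cluster with torso $T$. The rings whose level is congruent to $s$ are *selected*. To *unshuffle* a ring, list its vertices along it from any starting point. Then relink them so that those whose third leg points inside come first, keeping the order within each of the two kinds. Let $T^s$ be the graph obtained by unshuffling all selected rings.

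A regular ring is a necklace in which the two kinds of third legs lie on opposite sides. So both unshuffling it and undoing this are sequences of exchanges.

**Lemma 6.2.** *The graph $T^s$ has treewidth at most $3p+5$.*

*Proof.* The selected rings cut the sphere into regions, which form a tree under adjacency. Let $B$ be the subgraph of $T$ in the closure of one region.

From a face of $T$ in this region, follow a shortest dual path towards $f_0$. Within $p$ steps it reaches $f_0$ or crosses the ring that encloses the region, and it stays in the region until then. Thus every face of $B$ is within dual distance $p+1$ of one fixed face. So $B$ is $(p+2)$-outerplanar. An $h$-outerplanar graph has treewidth at most $3h-1$ [3], so $B$ has treewidth at most $3p+5$.

On each ring bounding the region, suppress the vertices whose third legs point away from the region. If all of them do, delete the ring. This gives a minor of $B$, and the vertex sets of these minors partition $V(T)$.

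A ring with vertices of both kinds leaves a cycle, possibly of length one or two, in each of its two regions. To obtain $T^s$, we delete one edge from each of these cycles and join their ends by two new edges. The ends of each deleted edge share a bag in a tree decomposition of their minor. Connect these two bags through a new bag containing all the ends, of which there are at most four. As the regions form a tree, this gives a tree decomposition of $T^s$. ∎

### 6.2. Fragments and tables

Put $\Lambda=4(c+k)+28$. We run the algorithm for every number $c'\le c$ of crossings, giving fixed names to the $2c'+1$ tokens. Maps with angles and bends are assembled from three kinds of *pieces*.

A *vertex piece* for $v\in V(G)$ specifies the cyclic order at $v$ and positive angles with sum $4$. An incident edge whose home is not $v$ is represented only by an *open end* at $v$. An edge whose home is $v$ is included entirely and terminates in an open end. It carries a sequence of tokens of distinct crossings and is cut at each of them, which creates two further open ends per token. Every segment has a value $\beta$ with $|\beta|\le\Lambda$, and one dart may carry the root token. The cost of the piece is the sum, over the edges $g$ with home $v$, of $w_g$ applied to the total $|\beta|$ on $g$.

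A *link piece* is one segment with two open ends, a value $|\beta|\le\Lambda$, no token, and cost zero. A *crossing piece* is a vertex with four right angles and four open ends, also of cost zero.

A *fragment* is a set of pieces in which no token occurs twice and some pairs of open ends are glued. Its facial walks are closed or run from an open end to an open end. The *value* of a walk is its rotation, plus $8$ if it contains the root dart. A fragment is *valid* if every closed walk has value $4$ and every other walk has absolute value at most $\Lambda+8$.

The *signature* of a valid fragment consists of its set of tokens and, for each open end, the final open end and the value of the walk that starts there. With $O(t)$ open ends there are $t^{O(t)}$ signatures. When fragments are united or open ends are glued, the validity and signature of the result depend only on the old signatures. A *table* stores, for each signature, the least cost found and back-pointers to a fragment that attains it.

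We process the cluster tree bottom-up. A fragment for a cluster $X$ contains one vertex piece for each $v\in X\cap V(G)$. Its open ends belong to legs of $X$, exceptional edges, or tokens. There are $O(t)$ of them.

**Leaves.** For $v\in V(G)$, enumerate the $t^{O(t)}$ vertex pieces and keep the valid ones. Any other leaf gets the empty fragment.

**Clusters with two children.** Combine the two tables and glue the ordinary edges between the children.

**Large clusters.** Guess a residue $s$ and, for each token, the value of $\delta_s$ on its mark. The other marks are known from the number of special vertices in each child. For each of the $t^{O(t)}$ guesses that make $s$ safe, do the following.

1. For each child $Y$, discard the entries that contain a token whose guessed value is not $\delta_s(\ell(Y))$.
2. By safety, the selected rings avoid $\rho$, and the remaining entries of a child on such a ring have no token and exactly three open ends. Keep only the entries whose walks permute these three ends in a 3-cycle. This is the condition for being a bead, and the 3-cycle gives the sign. Label the entry and exit of the bead with this sign, as part of the signature.
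3. Combine the children according to $T^s$. Glue the ordinary edges between children that are not on selected rings. On each selected ring, insert a link piece from each exit to the entry of its new successor, and require their labels to agree.
4. Discard the entries that omit a token whose guessed value is not $\delta_s(0)$. An omitted token has its home outside $X$, at level $0$.

The table of $X$ is the entrywise minimum over the guesses.

For Step 3, compute a tree decomposition of $T^s$ of width $O(p)$ by Lemma 6.2 and A3, and make it rooted and binary. Process it bottom-up, adding the table of each child when its vertex is forgotten. The forgotten vertices have all their other neighbors in the current bag, and $T^s$ is cubic. So every intermediate fragment has $O(t)$ open ends, and Step 3 takes $t^{O(t)}|V(T)|$ time.

**The root.** Keep the entries that contain all tokens, and glue the exceptional edges. For each crossing, glue a crossing piece to its four open ends so that the two ends of each token are opposite, trying both cyclic orders. A valid result is a *complete* fragment. Select one of least cost over all $c'$.

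The torsos have total size $O(n+t)$, so the running time is $2^{O(t\log t)}n$.

### 6.3. Proof of Theorem 3.3

An edge of a selected ring of $X$ joins two different children of $X$. Selected rings of different clusters therefore have disjoint edge sets. Unshuffling keeps every cluster connected. By Lemma 6.1(c), it also preserves the beads and signs of every other selected ring. We can thus unshuffle or restore the rings one at a time.

**Lemma 6.3.** *For every layout $P$ with a feasible allowance $x$, the algorithm finds a complete fragment of no greater cost.*

*Proof.* Choose a safe residue for every large cluster by Theorem 3.2(a). All selected rings are regular by Theorem 3.2(b). Unshuffling them gives a plane graph $P'$ by Lemma 6.1.

Give every link allowance $c+k+4$, and keep $x$ elsewhere. A cycle with a link satisfies the condition of Theorem 3.1(a) by (1). Any other cycle satisfies it by Lemma 6.1(b). So Theorem 3.1(b) gives a representation of $P'$ within these allowances whose stretches have absolute rotation at most $\Lambda$.

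Cut this representation into pieces. Put all bends of a link on its link piece, and give $\beta=0$ to the original ring edges in the vertex pieces. The total cost is at most the cost of $x$.

Follow the algorithm with the chosen residues and the true values of $\delta_s$. Every walk between open ends has the rotation of a stretch, so all intermediate fragments are valid. They pass the tests in Steps 1–4. By induction, the tables contain their signatures at no greater cost. ∎

**Lemma 6.4.** *A complete fragment found by the algorithm can be converted, in time linear in its size, into a layout of $G$ with a feasible allowance of no greater cost.*

*Proof.* The fragment is a connected map $P'$, where we regard a link piece and the segments glued to it as one edge. Suppose it has $V$ vertices, $E$ edges, and $F$ faces. By validity its face rotations sum to $4F-8$. Summing over corners instead gives $4E-4V$. Hence $V-E+F=2$, and $P'$ is planar. Take the face to the left of the root dart as external. The angles and bends then form a representation of $P'$.

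The back-pointers specify a residue for each large cluster. By Steps 1–3, each unshuffled ring is a necklace of beads of equal sign, with no token on a link or inside a bead. Restore the original order on all these rings. By Lemma 6.1(a) the result is a layout $P$ of $G$, with every token on the edge that carries it in the fragment. By Steps 1 and 4, the guessed values are the true values for $P$. So every chosen residue is safe for $P$.

Put $x=0$ on the edges of selected rings and $x=|\beta|$ on all other edges of $P$. By monotonicity this costs no more than the fragment.

Let $C$ be a critical cycle of $P$. By Theorem 3.2(b) it contains no edge of a selected ring. By Lemma 6.1(b) it is also a cycle of $P'$, with the same values of $\operatorname{cap}$ and $\sigma$. Theorem 3.1(a), applied to the representation of $P'$, gives $\operatorname{cap}(C)+x(C)\ge\sigma(C)$. Hence $x$ is feasible for $P$. ∎

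Lemmas 6.3 and 6.4, together with the time bound of Section 6.2, prove Theorem 3.3.

## 7. Curve Complexity in the Presence of Crossings (Theorem 1.2)

### 7.1. The upper bound

Let $P$ be the planarization of a bend-minimum drawing, and let it have $q\le c+k$ vertices of degree four. The bends of the drawing form a feasible allowance of minimum total. By (1), no edge of $P$ has more than $q+4$ bends.

At most $4q$ edges of $P$ are incident to vertices of degree four. Reset their allowances to $5$. A cycle with $q(C)=0$ is unaffected. A cycle with $q(C)\ge1$ contains at least $q(C)$ of these edges, so $\operatorname{cap}(C)+x(C)\ge4q(C)\ge4$.

The new allowance is feasible. By minimality, these edges had at most $20q$ bends in total. They include all segments of all crossed edges of $G$, which proves (a).

### 7.2. The lower bound

Let $c=2m$. We construct a graph in which two long paths are forced to wind and one edge is parallel to both.

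**The gadget.** Take a plane wheel with four rim vertices and double every edge. Replace each vertex by a cycle through its edge-ends, which gives a cubic plane graph. Let $R_1,\dots,R_4$ be the rim cycles in order. Subdivide the external edge of each $R_i$ by a vertex $y_i$, and add the *chords* $y_1y_3$ and $y_2y_4$.

The five cycles are the branch sets of a $K_5$ minor. This minor survives the deletion of any one edge other than a chord. Drawing the chords in the external face gives exactly one crossing $z$.

Consider the face at $z$ between $y_1$ and $y_2$. On its boundary, subdivide the edge of $R_1$ at $y_1$ twice, and the edge of $R_2$ at $y_2$ twice. Name the new vertices so that
$$a',\ a,\ y_1,\ z,\ y_2,\ b,\ b'$$
are consecutive on this face. Make this face external.

**The graph.** A *chain* consists of $m$ gadgets, where $b$ and $b'$ of each gadget are joined to $a$ and $a'$ of the next, respectively. Take two chains and an edge $uv$. Join $u$ to the first $a$ of each chain, and $v$ to the last $b$ of each chain.

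In the planarization, the *spine* of a chain is the path from $u$ to $v$ through $a,y_1,z,y_2,b$ of every gadget. Its *body* is the subgraph induced by the remaining vertices of the chain. The body is connected, and every non-spine edge at an inner vertex of the spine leads into it.

Finally, subdivide $2m+4$ times every edge other than $uv$, the chords, and the spine edges. The result is a connected 3-graph $G$ that has a drawing with $2m$ crossings.

**The crossings are forced.** Consider any drawing with at most $2m$ crossings. The $2m$ gadgets are disjoint and nonplanar. So each has exactly one crossing between its own edges, and there is no other crossing. Deleting either edge of that crossing makes the gadget planar, so both edges are chords. Thus $G$ has crossing number $2m$, and all these drawings have the same planarization as an abstract graph.

**Every drawing needs many bends.** Let $C$ be the cycle formed by one spine and $uv$. The body of this chain lies on one side of $C$; direct $C$ so that this is the left side. Each of the $m$ crossings contributes $-1$ to $\operatorname{cap}(C)$. The other inner vertices of the spine contribute $0$, and $u$ and $v$ contribute at most $1$ each.

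By Theorem 3.1(a), $C$ has at least $-4-(2-m)=m-6$ bends. The cycles of the two chains share only $uv$. Hence the drawing has at least
$$2m-12-b(uv) \tag{3}$$
bends.

**A drawing with at most $m+4$ bends.** Embed the planarization so that each body lies to the right of its spine, directed from $u$ to $v$. Give $uv$ allowance $m+4$ and every other edge allowance $0$. There are three kinds of cycles.

- A cycle through a subdivided edge contains $2m+4$ vertices of degree two and at most $2m$ crossings. Its capacity is at least $4$.
- A cycle formed by $uv$ and one spine has capacity at least $-m$ and allowance $m+4$.
- The cycle formed by the two spines, in either direction, has one body on its right. The $5m$ inner vertices of that spine contribute $1$ each, so its capacity is at least $5m-m\ge4$.

The allowance is feasible by Theorem 3.1(a). So a bend-minimum drawing has at most $m+4$ bends, and (3) gives $b(uv)\ge m-16$. This proves (b). ∎

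By (3), insisting on one bend per edge in this graph would cost at least $2m-13$ bends, which is about twice the optimum.

## 8. Conclusions and Open Problems

Linear-time bend minimization for 3-graphs extends from planar drawings to drawings with any fixed number of freely placed crossings. The one-bend guarantee does not extend; it is replaced by a bound linear in the number of crossings. We have not settled the following questions.

1. Can the factor $2^{O(t\log t)}$ be reduced to $2^{O(t)}$? A faster algorithm for the initial drawing would not suffice, since our tables record a permutation of $O(t)$ open ends and $O(t)$ rotations of magnitude $O(t)$.
2. What is the complexity of bend minimization for 3-graphs when the number of crossings is unrestricted?
3. What is the smallest $c$ for which some connected 3-graph other than $K_4$ needs two bends on an edge in every bend-minimum drawing with at most $c$ crossings?
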